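\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[top=35mm,bottom=25mm,left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sus}{\subseteq}
\newcommand{\la}{\lambda}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Orientable matroids and separations]
{Orientable matroids and triangulated balls: separating Stanley--Reisner ideals along trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all separations of a Cohen--Macaulay Stanley--Reisner ideal by
data on the codimension-one faces.

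As a consequence, a matroid is orientable if and only if its Stanley--Reisner
ideal becomes the ideal of a triangulated ball by separating each variable
into two. These balls are in one-to-one correspondence with the affine
oriented matroids whose element at infinity is in general position.
\end{abstract}

\maketitle

\section{Introduction}

To separate a monomial ideal is to split its variables in such a way that
joining them again divides out by a regular sequence. Separations often turn
out to define triangulated balls. Fl{\o}ystad and Orlich \cite{FO} prove that
the separated models of a stacked simplicial complex are balls indexed by
trees. Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} prove that polarizations of
Artin monomial ideals give balls or spheres. What does it say about a
Cohen--Macaulay complex that it separates to a ball? For matroid complexes,
with each variable split in two, we find that it says precisely that the
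matroid is \emph{orientable}.

\begin{example}\label{ex:intro}
The complete graph on four vertices has Stanley--Reisner ideal
\[ I=(x_1x_2x_3,\ x_1x_2x_4,\ x_1x_3x_4,\ x_2x_3x_4). \]
Let its vertices be the four lines in Figure~\ref{fig:lines}, so its edges are
the six crossings. In each generator $x_ix_jx_k$ replace $x_k$ by $x_k^+$ or
$x_k^-$, according to whether the crossing $ij$ is above or below line $k$, and
do likewise for $x_i$ and $x_j$. We get
\[ J=(x_1^+x_2^-x_3^+,\ x_1^+x_2^-x_4^+,\ x_1^+x_3^-x_4^+,\ x_2^+x_3^-x_4^+). \]
This is a separation of $I$. On the six variables that occur, it defines a
three-dimensional ball with six tetrahedra, one for each crossing. Two
tetrahedra share a triangle when their crossings are neighbors on a line.
\end{example}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=2cm,y=.8cm]
\draw (-1.2,1.35) node[above]{$1$} -- (.2,-2.85);
\draw (-1.5,1.25) node[left]{$2$} -- (1.1,-1.35);
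\draw (1.5,1.25) node[right]{$3$} -- (-1.1,-1.35);
\draw (1.2,1.35) node[above]{$4$} -- (-.2,-2.85);
\draw[very thick,red] (.5,-.75)--(-1,.75)--(0,-2.25)--(1,.75)--(-.5,-.75);
\foreach \a/\b in {-1/.75,-.5/-.75,0/-2.25,0/-.25,.5/-.75,1/.75}
  \fill (\a,\b) circle (2.3pt);
\end{tikzpicture}
\caption{}
\label{fig:lines}
\end{center}
\end{figure}

The example displays the two ingredients of this article. Each facet puts a
\emph{label} on the vertices it does not contain, and the facets on each
codimension-one face are arranged in a \emph{tree}, here a path along a line.

\medskip
Let $X$ be a pure simplicial complex on a set $E$, and let $p:\tE\to E$ be a
surjection. We think of $p^{-1}(e)$ as the set of copies of $e$. A labeling
$\la$ chooses a copy $\la_F(e)$ for each facet $F$ and each $e\notin F$.
Removing the chosen copies from $\tE$ gives the facets of a new complex
$X_\la$. For a ridge $R$ of $X$, i.e., a codimension-one face, let $G_R$ be
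the graph on the facets containing $R$, where two facets are adjacent if their
labels agree wherever both are defined.

\medskip
\noindent{\bf Theorem \ref{thm:class}.}
{\em Let $X$ be Cohen--Macaulay. The separations of its Stanley--Reisner ideal
along $p$ are in one-to-one correspondence with the labelings such that every
graph $G_R$ is connected.}

\medskip
Moreover $X_\la$ is a pseudomanifold iff every $G_R$ is a tree. The tree ideals
$I(T)$ of \cite{AFL,FO} are then the local models of $X_\la$ over the ridges of
$X$, Corollary~\ref{cor:local}.

\medskip
Now let $M$ be a matroid on $E$, without loops or coloops. The Stanley--Reisner
ideal $I_M$ of its complex of independent sets has one generator for each
circuit. A separation along $E\times\{+,-\}\to E$ is called \emph{signed}.
Suppose $\cN$ is an orientation of the dual matroid $M^*$, extended by an
element $g$ in general position. Novik, Postnikov and Sturmfels \cite{NPS}
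associate to this an ideal $O(\cN,g)$ in the variables $x_e^+,x_e^-$, and show
that it defines a ball. The ideal $J$ in Example~\ref{ex:intro} is of this
kind. Our main result is the converse. Starting only from a ball, we recover
the orientation and the extension.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\em The signed separations of $I_M$ which define pseudomanifolds are
precisely the ideals $O(\cN,g)$. They all define triangulated balls, and
distinct pairs $(\cN,g)$ give distinct ideals.}

\medskip
\noindent{\bf Corollary \ref{cor:orient}.}
{\em The matroid $M$ is orientable if and only if $I_M$ has a signed separation
defining a triangulated ball.}

\medskip
So orientability is a property of the deformations of the Stanley--Reisner
ring. It also follows that the existence of such a ball is NP-complete to
decide, already for matroid ideals of height three.

Finally we let variables split into arbitrarily many copies. For the dual of
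the Fano matroid there is still no ball, Proposition~\ref{pro:fano}.
Nevertheless the word ``signed'' cannot be removed from the corollary.

\medskip
\noindent{\bf Theorem \ref{thm:many}.}
{\em Every matroid is a restriction of a matroid whose Stanley--Reisner ideal
has a separation defining a triangulated ball.}

\medskip
We have not found a characterization of the matroids which separate to a ball
when the number of copies is unrestricted.

\medskip
Let us indicate the closest earlier work. The separation of a single variable
is described in \cite[Section~1]{ABHL} and \cite[Proposition~2.2]{FO}, and the
first part of the induction step for Theorem~\ref{thm:class} is a form of their
criterion. Our connectedness condition is modeled on the linkage axiom for
matching fields of Sturmfels and Zelevinsky \cite{SZ}. Spanning tree
conditions govern the separations of powers and squarefree powers of the
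maximal ideal, \cite{AFL,Lo}. For a \emph{given} oriented matroid, Santos
\cite{Sa} identifies the triangulations of its Lawrence polytope with
extensions in general position. In the uniform case, G\"artner and Welzl
\cite{GW} characterize simple pseudohyperplane arrangements among set systems
by a related condition on paths. Celaya, Loho and Yuen \cite{CLY} construct
oriented matroids from triangulations of products of simplices.

\medskip
Section~\ref{sec:label} introduces labelings and classifies the separations of
Cohen--Macaulay complexes. In Section~\ref{sec:tree} we study the graphs $G_R$.
Section~\ref{sec:signed} proves the main theorem, and Section~\ref{sec:many}
concerns separations with more than two copies. The results we use on oriented
matroids are stated in the appendix.

\section{Separations and labelings of facets}\label{sec:label}

We show that a separation of a Cohen--Macaulay complex amounts to a labeling
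of its facets, subject to one condition for each ridge.

\subsection{Separations}
Fix a field $k$. For a finite set $E$ let $k[x_E]$ be the polynomial ring with
variables indexed by $E$. A simplicial complex $X$ on $E$ has Stanley--Reisner
ideal $I_X\sus k[x_E]$. We write $R+a$ for $R\cup\{a\}$ and $R-a$ for
$R\setminus\{a\}$.

\begin{definition}
Let $p:\tE\to E$ be a surjection of finite sets. The kernel of the induced map
$k[x_{\tE}]\to k[x_E]$ is generated by $|\tE|-|E|$ variable differences. A
monomial ideal $J\sus k[x_{\tE}]$ is a \emph{separation along $p$} of
$I\sus k[x_E]$ if the image of $J$ is $I$, and these differences form a regular
sequence for $k[x_{\tE}]/J$.
\end{definition}

The notion goes back to \cite{FGH}. As in \cite{FGM} we allow variables which
occur in no minimal generator of $J$. A separation of a separation is again a
separation. Dividing out by the regular sequence takes the minimal free
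resolution of $J$ to that of $I$. Hence the minimal monomial generators of $J$
map bijectively to those of $I$, and the two quotient rings have the same
codimension and multiplicity. One is Cohen--Macaulay iff the other is.

We shall use the following standard property. A Cohen--Macaulay complex is
pure, and any two facets containing a face $\sigma$ are joined by a sequence of
facets containing $\sigma$, in which successive facets share a ridge.

\subsection{Labelings}
Let $X$ be a pure complex on $E$. For a ridge $R$ put
\[ D_R=\{a\in E\setminus R \mid R+a \text{ is a facet of } X\}. \]

\begin{definition}
A \emph{labeling} $\la$ of $X$ along $p$ consists of a map
$\la_F:E\setminus F\to\tE$ for each facet $F$, such that $p(\la_F(e))=e$. Let
$X_\la$ be the complex on $\tE$ with facets
\[ F_\la=\tE\setminus\la_F(E\setminus F). \]
For a ridge $R$ let $G_R$ be the graph on $D_R$ where distinct $a,b$ are
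adjacent if $\la_{R+a}$ and $\la_{R+b}$ agree on $E\setminus(R+a+b)$. The
labeling is \emph{linked} if every $G_R$ is connected.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\la$ be a labeling of $X$.
\begin{itemize}
\item[a.] Two distinct facets of $X_\la$ share a ridge iff they are
$(R+a)_\la$ and $(R+b)_\la$ for a ridge $R$ of $X$ and an edge $\{a,b\}$ of
$G_R$.
\item[b.] In this case let $\rho:E\setminus R\to\tE$ be the common extension of
$\la_{R+a}$ and $\la_{R+b}$. The facets containing the shared ridge are the
$(R+d)_\la$ such that $\la_{R+d}$ is a restriction of $\rho$.
\item[c.] For a ridge $R$ and $e\notin R$, the function $a\mapsto\la_{R+a}(e)$
is constant on each component of $G_R-e$. In particular it is constant on $D_R$
if $\la$ is linked and $e\notin D_R$.
\end{itemize}
\end{lemma}

\begin{proof}
The complement of $F_\la$ maps bijectively to the complement of $F$. So the
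complements of two distinct facets $F_\la$ and $F'_\la$ differ by exchanging one
element iff this holds for the complements of $F$ and $F'$, and the labels agree
on the common part. This gives a. The complement of the shared ridge is the
image of $\rho$, which gives b. For c, the label of $e$ does not change along an
edge of $G_R$ which avoids $e$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $X$ be a Cohen--Macaulay complex on $E$, and $p:\tE\to E$ a surjection. Then
$\la\mapsto I_{X_\la}$ is a one-to-one correspondence between linked labelings
of $X$ along $p$, and separations of $I_X$ along $p$.
\end{theorem}

\begin{proof}
Let $J$ be a separation. Its minimal generators map to squarefree monomials,
so $J=I_Y$ for a complex $Y$. This complex is Cohen--Macaulay. Let $c$ be the
common codimension of $J$ and $I_X$.

Let $A$ be the complement of a facet of $Y$, so $|A|=c$. The prime
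$(x_a)_{a\in A}$ contains $J$, and so $(x_e)_{e\in p(A)}$ contains $I_X$. Hence
$p$ is injective on $A$ and $p(A)$ is the complement of a facet of $X$. Every
facet of $X$ arises this way, since the preimage of a minimal prime of $I_X$
contains a minimal prime of $J$. The multiplicities are equal, so $X$ and $Y$
have equally many facets. Thus $Y=X_\la$ for a unique labeling $\la$. The facets
of $Y$ containing $p^{-1}(R)$ are the $(R+a)_\la$ for $a\in D_R$. They are
connected through ridges since $Y$ is Cohen--Macaulay. By
Lemma~\ref{lem:basic}a the graph $G_R$ is connected.

\medskip
Conversely let $\la$ be linked. We use induction on $|\tE|-|E|$, the case of a
bijection being clear. Choose $v\in E$ with at least two copies, and divide
these into two non-empty sets $V_1$ and $V_2$. Let $E'=(E-v)\cup\{v_1,v_2\}$.
Let $q:\tE\to E'$ send $V_i$ to $v_i$ and otherwise agree with $p$. Then $q\la$
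is a labeling of $X$ along $E'\to E$. Put $X'=X_{q\la}$.

\medskip
\noindent 1. \emph{The ideal $I_{X'}$ is a separation of $I_X$.} Every facet of
$X'$ contains $v_1$ or $v_2$. So $x_{v_1}-x_{v_2}$ is in no minimal prime of
$I_{X'}$ and is a non-zero divisor. A subset of $E'$ which maps into a facet $F$
of $X$ is contained in $F_{q\la}$. Hence $I_{X'}$ maps into $I_X$.

To see that it maps onto $I_X$, let $\sigma$ be a non-face of $X$ and put
$\tau=\sigma-v$. If $\tau$ is a non-face of $X$, it is a non-face of $X'$ and we
are done. Otherwise $\sigma=\tau+v$, and no facet containing $\tau$ contains
$v$. These facets are connected through ridges $R\supseteq\tau$, and for such a
ridge $v\notin R\cup D_R$. By Lemma~\ref{lem:basic}c they all give $v$ the same
label, say in $V_i$. Then $\tau+v_i$ is a non-face of $X'$ mapping bijectively
to $\sigma$.

\medskip
\noindent 2. In particular $X'$ is Cohen--Macaulay. Define a labeling $\mu$ of
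$X'$ along $q$ by letting the facet $F_{q\la}$ give the vertex $q\la_F(e)$ the
label $\la_F(e)$. Then $X'_\mu=X_\la$. By induction it is enough to show that
\emph{$\mu$ is linked.}

Consider a ridge of $X'$ lying on at least two facets. By
Lemma~\ref{lem:basic}b there are a ridge $R$ of $X$ and a map
$\rho:E\setminus R\to E'$ such that these facets are indexed by
\[ D'=\{d\in D_R\mid q\la_{R+d}\text{ is a restriction of }\rho\}. \]
By Lemma~\ref{lem:basic}a, the graph of $\mu$ at this ridge is the subgraph
induced on $D'$ by the graph $G_R$ of $\la$. The condition defining $D'$ only
concerns the label of $v$. If $v\notin D_R$, then either $v\in R$ or this label
is constant on $D_R$, and so $D'=D_R$. If $v\in D_R$, then by
Lemma~\ref{lem:basic}c the set $D'$ consists of $v$ and some of the components
of $G_R-v$. In both cases the induced subgraph is connected.
\end{proof}

\section{Trees on the ridges}\label{sec:tree}

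We determine when a separation defines a pseudomanifold. In this section $X$
is Cohen--Macaulay and $\la$ is a linked labeling. Then $X_\la$ is also
Cohen--Macaulay, so it is a pseudomanifold (possibly with boundary) iff each of
its ridges is on at most two facets.

\begin{lemma}\label{lem:branch}
Let $e\in D_R$ and $a,b\in D_R-e$. Then $\la_{R+a}(e)=\la_{R+b}(e)$ iff $a$ and
$b$ are in the same component of $G_R-e$.
\end{lemma}

\begin{proof}
One direction is Lemma~\ref{lem:basic}c. Suppose $a$ and $b$ are in distinct
components. By the same lemma we may assume that both are neighbors of $e$. Then
$\la_{R+a}$ and $\la_{R+b}$ agree with $\la_{R+e}$ outside $R+a+b+e$. If they
also agreed at $e$, the vertices $a$ and $b$ would be adjacent.
\end{proof}

\begin{proposition}\label{pro:tree}
The complex $X_\la$ is a pseudomanifold iff every $G_R$ is a tree.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}a and b, three facets of $X_\la$ are on a common ridge
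iff they come from a triangle in some $G_R$. It remains to see that if $G_R$
has a cycle, then it has a triangle. Two vertices $a,b$ on a cycle are in the
same component of $G_R-e$ for every $e\neq a,b$. By Lemma~\ref{lem:basic}c they
are adjacent.
\end{proof}

Recall from \cite[Section~4]{FO} the ideal $I(T)$ of a tree $T$. Its variables
are indexed by the pairs $(\epsilon,w)$, where $w$ is an end of the edge
$\epsilon$. By \cite[Lemma~4.2]{FO} its complex has one facet for each vertex
$a$ of $T$, consisting of the pairs where $w$ is the end of $\epsilon$ nearest
to $a$.

\begin{corollary}\label{cor:local}
If $G_R$ is a tree $T$, the link of $p^{-1}(R)$ in $X_\la$ is the join of a
(possibly empty) simplex and the complex defined by $I(T)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:branch}, the labels which the facets on $R$ give to $e\in D_R$
correspond to the pairs $(\epsilon,e)$. The facet $R+a$ uses the edge $\epsilon$
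leading from $e$ towards $a$. So among these pairs, $(R+a)_\la$ omits precisely
those where $e$ is the end farthest from $a$. Any other element of $\tE$ is in
all the $(R+a)_\la$ or in none of them.
\end{proof}

\section{Signed separations of matroid ideals}\label{sec:signed}

We now prove the main theorem. The generators of a signed separation give
signs on the circuits, and the trees give signs on the cocircuits. We show that
these fit together to an oriented matroid.

\subsection{Labels on circuits}
Let $M$ be a matroid on a non-empty set $E$. A loop only adds a variable to the
generators of $I_M$ and a coloop only adds a cone point, and neither affects
orientability. In this section we assume $M$ has no loops or coloops.

The complex of independent sets is Cohen--Macaulay, \cite[Section~III.3]{St}.
Its facets are the bases. A ridge $R$ is a basis of a hyperplane of $M$, and
$D_R$ is the complement of this hyperplane, a cocircuit. It has at least two
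elements.

Let $J$ be a separation of $I_M$ with labeling $\la$. For each circuit $C$ it
has a minimal generator $\prod_{e\in C}x_{s_C(e)}$, where $s_C(e)$ is a copy of
$e$. The support of this generator is not contained in any facet $B_\la$. This
says the following.

\begin{lemma}\label{lem:hit}
For each basis $B$ and circuit $C$ there is $e\in C\setminus B$ with
$\la_B(e)=s_C(e)$. \qed
\end{lemma}

\subsection{Signs on cocircuits}
In this subsection and the next, $J$ is a \emph{signed} separation defining a
\emph{pseudomanifold}. We identify the two copies of each element with the
signs $+$ and $-$.

By Proposition~\ref{pro:tree} each $G_R$ is a tree. There are only two labels,
so by Lemma~\ref{lem:branch} no vertex has degree above two. Hence $G_R$ is a
path, and for distinct $a,b,e$ in $D_R$
\begin{equation}\label{eq:between}
\la_{R+a}(e)\neq\la_{R+b}(e)\quad\Longleftrightarrow\quad
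e\text{ is between }a\text{ and }b\text{ on }G_R.
\end{equation}
Choose a direction of the path. There is then a unique sign vector $t_R$ on
$D_R$ with
\begin{equation}\label{eq:t}
\la_{R+a}(e)=\begin{cases} \phantom{-}t_R(e) & \text{if $a$ comes after $e$},\\
-t_R(e) & \text{if $a$ comes before $e$}.\end{cases}
\end{equation}
Reversing the direction replaces $t_R$ by $-t_R$. For distinct $a,b\in D_R$ we get
\begin{equation}\label{eq:prod}
t_R(a)\,t_R(b)=-\la_{R+a}(b)\,\la_{R+b}(a).
\end{equation}

Distinct bases $R$ of the same hyperplane may well give distinct paths on the
cocircuit. The key point is that they give the same signs.

\begin{lemma}\label{lem:key}
If $D_R=D_{R'}$, then $t_R=\pm t_{R'}$.
\end{lemma}

\begin{proof}
The sets $R$ and $R'$ are bases of the same hyperplane. By basis exchange we may
assume $R=Q+e$ and $R'=Q+f$ with $e\neq f$. Then $Q+e+f$ is dependent. Write
$[uv]_w$ for $\la_{Q+u+v}(w)$, and let $a,b\in D_R$ be distinct. By
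\eqref{eq:prod} we must show $[ae]_b[be]_a=[af]_b[bf]_a$, that is,
\begin{equation}\label{eq:sym}
[ae]_b\neq[af]_b\quad\Longleftrightarrow\quad [be]_a\neq[bf]_a.
\end{equation}
If $Q+a+b$ is not a basis, then $b\notin D_{Q+a}$ and $a\notin D_{Q+b}$. By
Lemma~\ref{lem:basic}c both sides of \eqref{eq:sym} are false.

So suppose $Q+a+b$ is a basis. Then $b,e,f$ are three distinct vertices on the
path $G_{Q+a}$. By \eqref{eq:between} the left side of \eqref{eq:sym} says that
$b$ is the middle one of the three. Equivalently neither $e$ nor $f$ is the
middle one, which by \eqref{eq:between} means
\[ [ab]_e=[af]_e\quad\text{and}\quad[ab]_f=[ae]_f. \]
Using the path $G_{Q+b}$ in the same way, the right side of \eqref{eq:sym} means
\[ [ab]_e=[bf]_e\quad\text{and}\quad[ab]_f=[be]_f. \]
Since $Q+e+f$ is dependent, $e\notin D_{Q+f}$ and $f\notin D_{Q+e}$. By
Lemma~\ref{lem:basic}c we have $[af]_e=[bf]_e$ and $[ae]_f=[be]_f$. So the two
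conditions are the same.
\end{proof}

Each cocircuit $D$ thus carries a well-defined pair of opposite sign vectors
$\pm t_D$.

\begin{proposition}\label{pro:om}
The $\pm s_C$ and the $\pm t_D$ are the signed circuits and the signed
cocircuits of an orientation $\cM$ of $M$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:BL} we must show that $s_C$ and $t_D$ are orthogonal.
Suppose $C$ meets $D$. Then $C\setminus D$ is an independent subset of the
hyperplane $E\setminus D$, and extends to a basis $R$ of this hyperplane. By
Lemma~\ref{lem:key} we may take $t_D=t_R$.

Let $a$ be the first vertex of the path $G_R$. Apply Lemma~\ref{lem:hit} to the
basis $R+a$. Since $C\setminus R\sus D$, we get $e\in C\cap D$ distinct from
$a$ with
\[ s_C(e)=\la_{R+a}(e)=-t_R(e), \]
by \eqref{eq:t}. The last vertex of the path similarly gives $e'\in C\cap D$
with $s_C(e')=t_R(e')$.
\end{proof}

\subsection{The element at infinity}
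Let $\cN$ be the dual of $\cM$, so its signed cocircuits are the $\pm s_C$. The
ideal $J$ picks one from each opposite pair. Put $\sigma(s_C)=+$ and
$\sigma(-s_C)=-$.

\begin{proposition}\label{pro:ext}
The function $\sigma$ is the localization of an extension of $\cN$ by an element
$g$ in general position, and $J=O(\cN,g)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:LV} it is enough to consider a contraction $\cN/A$ of rank
two, where $A$ is a flat. Let $U=E\setminus A$. The contraction is realized by
non-zero vectors $v_e\in\mathbb{R}^2$ for $e\in U$, and its signed cocircuits are
the $\pm s_C$ with $C\sus U$. For each such $C$ there is a linear form $\phi_C$
such that $\phi_C(v_e)$ has sign $s_C(e)$ for $e\in C$, and is zero on the
non-empty set $U\setminus C$. No two of these forms are proportional. We need a
vector $v_g$ on which all the $\phi_C$ are positive.

Suppose there is no such vector. Then the origin is in the convex hull of the
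$\phi_C$, and so in the convex hull of three of them. After rescaling by
positive numbers,
\begin{equation}\label{eq:dep}
\phi_{C_1}+\phi_{C_2}+\phi_{C_3}=0.
\end{equation}
Choose $a\in U\setminus C_1$ and $b\in U\setminus C_2$. The vectors $v_a$ and
$v_b$ are independent, so $a$ and $b$ together with a basis of $A$ form a basis
of $\cN$. Its complement $B$ is a basis of $M$ with $U\setminus B=\{a,b\}$.
Lemma~\ref{lem:hit} for $C_1$ and for $C_2$ gives
\[ \la_B(b)=s_{C_1}(b),\qquad \la_B(a)=s_{C_2}(a). \]
Evaluating \eqref{eq:dep} at $v_a$ and $v_b$ we get $s_{C_3}(a)=-\la_B(a)$ and
$s_{C_3}(b)=-\la_B(b)$. This contradicts Lemma~\ref{lem:hit} for $C_3$.

Hence $\sigma$ is a localization. It is never zero, so $g$ is in general
position. The ideals $J$ and $O(\cN,g)$ have the same generators.
\end{proof}

\subsection{Balls and orientations}

\begin{theorem}\label{thm:main}
Let $M$ be a matroid on $E$ without loops or coloops, and $J$ a monomial ideal
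in $k[x_e^+,x_e^-]_{e\in E}$. The following are equivalent:
\begin{itemize}
\item[a.] $J$ is a signed separation of $I_M$ defining a triangulated ball.
\item[b.] $J$ is a signed separation of $I_M$ defining a pseudomanifold.
\item[c.] $J=O(\cN,g)$ for an orientation $\cN$ of $M^*$ and an extension of
$\cN$ by an element $g$ in general position.
\end{itemize}
The orientation and the extension are uniquely determined by $J$.
\end{theorem}

\begin{proof}
Clearly a implies b, and b implies c by Propositions~\ref{pro:om}
and~\ref{pro:ext}. The minimal generators of $O(\cN,g)$ give both the signed
cocircuits of $\cN$ and the localization, whence the uniqueness.

Assume c. By Theorem~\ref{thm:NPS} the ideal $J$ defines a ball, and so is
Cohen--Macaulay. The cocircuits of $M^*$ are the circuits of $M$, so $J$ maps
onto $I_M$. It remains to check that the differences $x_e^+-x_e^-$ form a
regular sequence (compare \cite[Section~2]{NPS}). Let $n=|E|$, and let $A$ be a
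basis of $\cN$. Its cardinality $c$ is the codimension of $I_M$. The set $A+g$
supports a signed circuit $z$ of the extension with $z(g)=-$. By orthogonality,
each signed cocircuit which is positive on $g$ agrees with $z$ at some element
of $A$. So $J$ is contained in the prime $(x_e^{z(e)})_{e\in A}$, and its
quotient ring has dimension at least $2n-c$. Dividing out by the $n$ differences
brings the dimension down to $n-c$. In a Cohen--Macaulay graded ring such a
sequence is regular.
\end{proof}

\begin{corollary}\label{cor:orient}
The matroid $M$ is orientable iff $I_M$ has a signed separation defining a
triangulated ball.
\end{corollary}

\begin{proof}
The matroid $M$ is orientable iff $M^*$ is, and every oriented matroid has an
extension in general position.
\end{proof}

\begin{example}
Let $M$ be uniform of rank $r$ on $n$ elements, with $0<r<n$. Then $I_M$ is
generated by all squarefree monomials of degree $r+1$. Its signed separations to
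balls correspond to the uniform oriented matroids of rank $n-r$ on $E+g$. For
$r=1$ they are the ideals $I(T)$ where $T$ is a path. For $r=2$ and $n=4$ one of
them is the ideal in Example~\ref{ex:intro}.
\end{example}

\begin{corollary}
Let $I_M$ have height three and be given by its minimal primes. It is
NP-complete to decide if $I_M$ has a signed separation defining a triangulated
ball.
\end{corollary}

\begin{proof}
The minimal primes list the bases of the rank three matroid $M^*$. A labeling
for which all the $G_R$ are trees is a certificate which may be checked in
polynomial time. Orientability of matroids of rank three is NP-complete by
Richter-Gebert \cite{RG}. There we may delete loops, and a matroid of rank three
with a coloop is orientable. Now apply Corollary~\ref{cor:orient}.
\end{proof}

\section{Separating into more than two copies}\label{sec:many}

With more copies the trees $G_R$ may branch. We show that there are still
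matroids which do not separate to a ball, but that having such a separation
puts no condition on the restrictions of a matroid.

\begin{proposition}\label{pro:fano}
Let $M$ be the dual of the Fano matroid. No separation of $I_M$ defines a
pseudomanifold.
\end{proposition}

\begin{proof}
Let $E$ be the points of the Fano plane. The circuits of $M$ are the complements
of the lines, and the bases are the complements of the non-collinear triples.
Suppose we have a separation defining a pseudomanifold. A line $L$ gives each
point $e\notin L$ the label $s_{E\setminus L}(e)$. By Lemma~\ref{lem:hit}, the
basis $E\setminus\{a,d,e\}$ gives $e$ the same label as the line $ad$ does. For
$d\neq e$ say that $e$ is \emph{cut at $d$} if the two lines through $d$ which
miss $e$ give $e$ distinct labels.

Let $\{a,b,c\}$ be a line missing $d$, and $R=E\setminus\{a,b,c,d\}$. Then
$D_R=\{a,b,c\}$ and $G_R$ is a path. By Lemma~\ref{lem:branch} exactly one of
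$a,b,c$ is cut at $d$, namely the middle one. There are four lines missing $d$,
and each other point is on two of them. So exactly two points are cut at $d$,
and the line joining them passes through $d$. As $d$ varies we get fourteen
cuts, and seven distinct pairs of points which are cut.

The four lines missing a point $e$ meet pairwise in six distinct points. If they
do not all give $e$ the same label, at least three of the pairs disagree. So a
point which is cut at all is cut at least three times. Hence at most four
points are cut, and these form at most six pairs. This is a contradiction.
\end{proof}

Now let $M$ be any matroid of rank $r\geq 1$ on a set $E$ with $|E|\geq 2$, and
let $W=\{w_1,\dots,w_r\}$ be a set of new elements. Let $M^+$ be the truncation
to rank $r$ of the direct sum of $M$ and the free matroid on $W$. Its
restriction to $E$ is $M$. Its bases are the sets
\[ S\cup(W\setminus K),\qquad S\text{ independent in }M,\quad K\sus W,\quad |K|=|S|. \]
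We label these bases by the order-preserving matching between $K$ and $S$. This
is the rule of the diagonal matching field in \cite{SZ}.

\begin{theorem}\label{thm:many}
The ideal $I_{M^+}$ has a separation defining a triangulated ball. Hence every
matroid is a restriction of a matroid which separates to a ball.
\end{theorem}

\begin{proof}
Give $E$ a total order. Let each $e\in E$ have one copy, and let $w_j$ have the
copies $(j,e)$ for $e\in E$. If $S=\{e_1<\dots<e_m\}$ and
$K=\{w_{j_1},\dots,w_{j_m}\}$ with $j_1<\dots<j_m$, let the basis
$S\cup(W\setminus K)$ give $w_{j_i}$ the label $(j_i,e_i)$.

A ridge has the form $R=S\cup(W\setminus K)$, with $S$ as above and
$K=\{w_{j_1},\dots,w_{j_{m+1}}\}$. The set $D_R$ consists of $K$ and of those
$f\in E\setminus S$ such that $S+f$ is independent. The basis $R+w_{j_i}$ matches
$w_{j_l}$ to $e_l$ for $l<i$, and to $e_{l-1}$ for $l>i$. Therefore:
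\begin{itemize}
\item $w_{j_i}$ is adjacent to $w_{j_{i+1}}$ in $G_R$ for $i=1,\dots,m$,
\item $f$ is adjacent to $w_{j_i}$ if $f$ is the $i$th smallest element of $S+f$.
\end{itemize}
So the labeling is linked. By Theorem~\ref{thm:class} it gives a separation,
whose complex $Y$ is Cohen--Macaulay.

For $e\in E$ let $A_e=\{e,(1,e),\dots,(r,e)\}$. These sets partition the set of
all copies, and each facet of $Y$ omits exactly one element from each $A_e$. So
$Y$ is a full-dimensional subcomplex of the join of the boundaries of the
simplices on the $A_e$. It is a proper subcomplex, since no facet omits two of
the elements $(1,e)$. By \cite[Section~4]{FGM}, a full-dimensional
Cohen--Macaulay proper subcomplex of a join of boundaries of simplices is a
triangulated ball.

For the last statement, we may first add two coloops to the matroid, so that
$r\geq1$ and $|E|\geq 2$.
\end{proof}

\begin{example}
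Let $M$ be the dual of the Fano matroid. Then $M^+$ has rank four and eleven
elements, and is not orientable. Its ideal separates to a ball, but by
Corollary~\ref{cor:orient} every such separation splits some variable into at
least three copies.
\end{example}

\appendix
\section{Oriented matroids}

Our reference is \cite{OM}. Two sign vectors are \emph{orthogonal} if their
supports are disjoint, or if they agree at one element of the common support
and disagree at another. In an oriented matroid every signed circuit is
orthogonal to every signed cocircuit. The converse is due to Bland and Las
Vergnas.

\begin{theorem}[{\cite{BL}, \cite[Theorem~3.4.3]{OM}}]\label{thm:BL}
Let each circuit $C$ and each cocircuit $D$ of a matroid $M$ be the support of
a pair of opposite sign vectors $\pm s_C$ and $\pm t_D$. If every $s_C$ is
orthogonal to every $t_D$, these are the signed circuits and cocircuits of an
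orientation of $M$.
\end{theorem}

Extend an oriented matroid $\cN$ by an element $g$, without increasing the
rank. Each signed cocircuit $y$ of $\cN$ extends to a unique signed cocircuit
$(y,\sigma(y))$, and all signed cocircuits which are non-zero on $g$ are of this
form. The function $\sigma$ is the \emph{localization} of the extension and
determines it, \cite[Section~7.1]{OM}. The element $g$ is in \emph{general
position} if $\sigma$ is never zero. A lexicographic extension by a basis is in
general position, \cite[Section~7.2]{OM}. Oriented matroids of rank two are
realizable, and the following criterion of Las Vergnas reduces extensions to
this case.

\begin{theorem}[{\cite[Theorem~7.1.8]{OM}}]\label{thm:LV}
Let $\sigma$ be a function from the signed cocircuits of $\cN$ to $\{+,-,0\}$
with $\sigma(-y)=-\sigma(y)$. It is a localization iff it restricts to a
localization on every contraction of $\cN$ of rank two.
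\end{theorem}

The \emph{oriented matroid ideal} of an extension with localization $\sigma$ is
\[ O(\cN,g)=\Big(\prod_{e:\,y(e)\neq0}x_e^{y(e)}\ \Big|\ y\text{ a signed
cocircuit of }\cN,\ \sigma(y)=+\Big). \]

\begin{theorem}[{\cite[Theorem~2.9]{NPS}}]\label{thm:NPS}
If $g$ is in general position, then $O(\cN,g)$ is the Stanley--Reisner ideal of
a triangulation of a Lawrence matroid polytope. In particular it defines a
triangulated ball.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AFL} A.~Almousa, G.~Fl{\o}ystad, and H.~Lohne, \emph{Polarizations of
powers of graded maximal ideals}, J. Pure Appl. Algebra \textbf{226} (2022),
106924.

\bibitem{ABHL} K.~Altmann, M.~Bigdeli, J.~Herzog, and D.~Lu, \emph{Algebraically
rigid simplicial complexes and graphs}, J. Pure Appl. Algebra \textbf{220}
(2016), 2914--2935.

\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and
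G.~M.~Ziegler, \emph{Oriented matroids}, second ed., Cambridge University Press,
1999.

\bibitem{BL} R.~G.~Bland and M.~Las Vergnas, \emph{Orientability of matroids},
J. Combin. Theory Ser. B \textbf{24} (1978), 94--123.

\bibitem{CLY} M.~Celaya, G.~Loho, and C.~H.~Yuen, \emph{Oriented matroids from
triangulations of products of simplices}, Selecta Math. \textbf{30} (2024).

\bibitem{FGM} G.~Fl{\o}ystad, I.~Gabrielsen, and A.~Mafi, \emph{Polarizations of
Artin monomial ideals}, arXiv:2212.09528.

\bibitem{FGH} G.~Fl{\o}ystad, B.~M.~Greve, and J.~Herzog, \emph{Letterplace and
co-letterplace ideals of posets}, J. Pure Appl. Algebra \textbf{221} (2017),
1218--1241.

\bibitem{FO} G.~Fl{\o}ystad and M.~Orlich, \emph{Triangulations of polygons and
stacked simplicial complexes: separating their Stanley--Reisner ideals},
arXiv:2108.06520.

\bibitem{GW} B.~G\"artner and E.~Welzl, \emph{Vapnik--Chervonenkis dimension and
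(pseudo-)hyperplane arrangements}, Discrete Comput. Geom. \textbf{12} (1994),
399--432.

\bibitem{Lo} H.~Lohne, \emph{The many polarizations of powers of maximal
ideals}, preprint, 2013.

\bibitem{NPS} I.~Novik, A.~Postnikov, and B.~Sturmfels, \emph{Syzygies of
oriented matroids}, Duke Math. J. \textbf{111} (2002), 287--317.

\bibitem{RG} J.~Richter-Gebert, \emph{Testing orientability for matroids is
NP-complete}, Adv. in Appl. Math. \textbf{23} (1999), 78--90.

\bibitem{Sa} F.~Santos, \emph{Triangulations of oriented matroids}, Mem. Amer.
Math. Soc. \textbf{156} (2002), no.~741.

\bibitem{St} R.~P.~Stanley, \emph{Combinatorics and commutative algebra}, second
ed., Birkh\"auser, 1996.

\bibitem{SZ} B.~Sturmfels and A.~Zelevinsky, \emph{Maximal minors and their
leading terms}, Adv. Math. \textbf{98} (1993), 65--112.

\end{thebibliography}

\end{document}
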